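\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\innprod}{\langle -,- \rangle}
\newcommand{\ev}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Classes on the moduli space of Riemann surfaces from contractible Frobenius algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Hamilton's theorem that a contractible differential graded Frobenius algebra determines a cocycle on a compactification of the moduli space of Riemann surfaces, whose class is independent of the Hodge decomposition used to define it. The proof needs no topological field theory, no graph complexes and no Batalin-Vilkovisky integration theorems. It treats even and odd inner products together, and gives an explicit primitive for the difference of two such cocycles. We also recover the integral formula for the pairing with characteristic classes and the nontriviality of the construction.
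\end{abstract}
\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Hamilton's paper \cite{ham}, its Theorem 5.6. Given a contractible differential graded Frobenius algebra $A$ with a Hodge decomposition, Hamilton uses a Gaussian integral to define a Chevalley-Eilenberg cochain $Q_A$ of a differential graded Lie algebra $\Lambda_{\gamma,\nu}[V]$ built from cyclic words. The theorem asserts that $Q_A$ is closed and that its class depends only on $A$. By \cite{hamcompact}, this yields cohomology classes on compactifications of the moduli space of Riemann surfaces.

The construction goes back to Kontsevich \cite{kontfeyn}. Chuang-Lazarev formulated it in terms of modular operads in \cite{dualfeyn}, and proved that their class is independent of the contracting homotopy in \cite[Proposition 6.1]{feynmod}. Hamilton's proof follows the commutative case treated in \cite{bvform} and has two substantial inputs. One is the theorem that a Frobenius algebra defines an open topological field theory. This rests on the computation of the modular closure of the associative operad \cite{dualfeyn,doubek}, which the operadic approach also requires. The other is the pair of theorems from the Batalin-Vilkovisky formalism that govern integrals of exact functions and deformations of Lagrangian subspaces. Barannikov \cite{baran} gave a direct argument on oriented stable ribbon graphs. It applies to odd inner products subject to a trace condition, and it allows $d^2\neq 0$.

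We replace each of Hamilton's inputs by a few lines of linear algebra. The field theory guarantees that all ways of assembling a surface give the same tensor, but all that is needed is that one family of trace functions is closed under contracting a single pair of letters. A pair of letters can be placed in three ways, and each is handled by one identity for the inverse of the inner product. The Gaussian integral is evaluation against an exponential $e^{hP}$, where $dP$ is the Batalin-Vilkovisky Laplacian. Applying $d$ to this exponential shows that $Q_A$ is closed, and applying a second derivation shows that its class is well-defined. In particular, we have no use for the intermediate Lie algebra $\Lambda_{\gamma,\nu}[V\otimes A]$ of \cite{ham}, or for the graphs and orientations of \cite{dualfeyn,baran}.

The individual ingredients are known; our contribution is to show that they suffice for the whole theorem. The central elements of Section \ref{sec_frob} are classical, see \cite{higman,ms}. The closest earlier argument is Barannikov's \cite{baran}, where these elements are used to write the vertex tensors. There, as in \cite{dualfeyn}, the cochain is closed because the vertex tensors are closed and the propagator is a primitive of the inverse inner product. For matrix algebras, our map to trace functions is a version of the one studied in \cite{gghz}. Treating the propagator as a second order operator that trivializes the Laplacian is Costello's method \cite{costello}; see \cite{jpz} for a recent account which includes changes of gauge.

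The paper is organized as follows. Section \ref{sec_ncgeom} describes the complex on which $Q_A$ is defined. Sections \ref{sec_frob} and \ref{sec_gauss} each contain one lemma, the first on Frobenius algebras and the second on Gaussian integrals. The theorem is proved in Section \ref{sec_main}. In Sections \ref{sec_pairing} and \ref{sec_compute} we deduce the pairing formula and the nontriviality statement of \cite{ham}.

\subsection{Notation and conventions}

We work with $\mathbb{Z}/2\mathbb{Z}$-graded spaces over $\gf$ and follow the Koszul sign rule. The words `symmetric' and `central' are meant in the graded sense, and $\Pi$ denotes parity reversion. We use the \emph{even rules principle} \cite[\S 1.7]{dm}: a multilinear formula need only be stated and checked for even arguments, since we may extend scalars to a Grassmann algebra and multiply each odd argument by a new odd generator.

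The \emph{inverse} of a nondegenerate bilinear form $B$ on $U$ is the tensor $B^{-1}\in U\otimes U$ such that $(\id\otimes B)(B^{-1}\otimes u)=u$ for all $u\in U$.

Throughout, $A$ is a differential graded Frobenius algebra; that is, a finite-dimensional differential graded associative algebra with a nondegenerate symmetric form of parity $p\in\{0,1\}$ satisfying
\[ \langle ab,e\rangle=\langle a,be\rangle \quad\text{and}\quad \langle da,b\rangle+(-1)^{|a|}\langle a,db\rangle=0. \]
Until Section \ref{sec_nonunital} we assume that $A$ has a unit. We set $\tau(a):=\langle a,1\rangle$, so that $\langle a,b\rangle=\tau(ab)$ and $\tau d=0$. We denote by $V$ a finite-dimensional symplectic vector space whose form has parity $1-p$.

\section{Noncommutative geometry} \label{sec_ncgeom}

In this section we recall the definitions from \cite{hamcompact} and \cite[\S 2]{ham} that are needed to state the theorem.

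\subsection{The Chevalley-Eilenberg complex}

We call elements of $V^*$ \emph{letters}. For even letters we write $\omega(\ell,\ell'):=(\ell\otimes\ell')(\innprod_V^{-1})$. Let
\[ \mathfrak{h}[V]:=\bigoplus_{k=0}^\infty[(V^*)^{\otimes k}]_{\mathbb{Z}/k\mathbb{Z}}, \]
and denote by $(u)\in\Pi^p\mathfrak{h}[V]$ the cyclic word defined by a word $u$. The empty cyclic word is denoted by $\nu$. Consider a monomial
\[ \gamma^g(u_1)\cdots(u_m)\in\gf[\gamma]\otimes S(\Pi^p\mathfrak{h}[V]) \]
with $k$ letters in total and $b$ empty words. Its \emph{order} is $2g+b+k$. We call it a \emph{vertex} if it contains a letter and has order at least two.

\begin{defi}
The space $\Lambda_{\gamma,\nu}[V]$ is the span of the vertices. Its Chevalley-Eilenberg complex is $C_\bullet(\Lambda_{\gamma,\nu}[V]):=S(\Lambda_{\gamma,\nu}[V])$, whose generators we enclose in square brackets. The differential $\delta$ of a product of vertices is a sum over the unordered pairs of letters $\ell,\ell'$ occurring in it. For each pair we bring the words concerned to the front, rotate them, and apply one of the rules
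\begin{equation} \label{eqn_rules}
\begin{aligned}
{}[(\ell u\ell' v)\rho] &\mapsto \omega(\ell,\ell')\,[(u)(v)\rho], \\
{}[(\ell u)(\ell' v)\rho] &\mapsto \omega(\ell,\ell')\,[\gamma(uv)\rho], \\
{}[(\ell u)\rho]\,[(\ell' v)\rho'] &\mapsto \omega(\ell,\ell')\,[(uv)\rho\rho'].
\end{aligned}
\end{equation}
Here $\rho$ and $\rho'$ are the remaining factors of the vertices; they and all the letters are taken to be even. A right-hand side containing no letters is set to zero. Setting $\nu=0$ defines the quotient $\Lambda_\gamma[V]$ and its complex.
\end{defi}

The first two rules make up the differential of the Lie algebra $\Lambda_{\gamma,\nu}[V]$, and the third is its odd bracket. We define the \emph{weight} of a vertex to be $2g+m-2+k/2$, and extend this additively to products. The weight is preserved by $\delta$. A vertex of order $r$ has weight at least $r/2-1\geq 0$.

\begin{rem} \label{rem_signs}
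The overall sign of each rule is a convention, since multiplying vertices by $\pm(\pm1)^g(\pm1)^m$ changes the three signs independently. We use the Koszul signs, as in \cite[\S 2]{ghz}. The cobracket printed in \cite[(2.2)]{ham} has the opposite overall sign; ours is the one required by the map $\mathrm{N}$ of that paper.
\end{rem}

\subsection{Relative cochains and the moduli space} \label{sec_relative}

The vertices $(\ell\ell')$ span the Lie algebra $\mathfrak{q}$ of linear symplectic transformations of $V$. The \emph{relative} complex is obtained by dividing by the ideal generated by $\mathfrak{q}$ and taking $\mathfrak{q}$-coinvariants. An element $q\in\mathfrak{q}$ acts on a chain $\mathbf{x}$ by $\delta(q\mathbf{x})-(-1)^{|q|}q\,\delta\mathbf{x}$. Hence \emph{a cochain $\psi$ is relative as soon as $\psi$ and $\psi\delta$ vanish on the ideal generated by $\mathfrak{q}$.} The \emph{stable} complex is the direct limit of the relative complexes along the inclusions $V\subset V\oplus V'$.

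The link with geometry is the main result of \cite{hamcompact}, which our proofs do not use. For $p=0$ it identifies the primitive stable homology of $\Lambda_{\gamma,\nu}$ in weight $j$ with the homology of the Looijenga compactifications $\mathcal{L}[\overline{\mathcal{M}}_{g,n}\times\Delta_n]/\mathbb{S}_n$, summed over $g\geq0$ and $n\geq 1$ with $2g-2+n=j$. Here $\Delta_n$ is the simplex of perimeters. For $\Lambda_\gamma$ one obtains instead the one point compactifications of $(\mathcal{K}\overline{\mathcal{M}}_{g,n}\times\Delta_n^\circ)/\mathbb{S}_n$, where $\mathcal{K}\overline{\mathcal{M}}_{g,n}$ is the Kontsevich compactification. For $p=1$ the coefficients are twisted.

\section{Frobenius algebras} \label{sec_frob}

In this section we prove the identities that take the place of topological field theory. Write the inverse of the inner product on $A$ as $c=x_i\otimes y_i$, with summation over $i$ understood. It has parity $p$, and its definition says that
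\begin{equation} \label{eqn_casimir}
(-1)^{p|x_i|}\tau(x_ia)\tau(y_ib)=\tau(ab)
\end{equation}
for even $a$ and $b$. Define an operator $Z$ of parity $p$ and an even element $\Gamma$ by
\[ Z(a):=(-1)^{|a||y_i|}x_iay_i, \qquad \Gamma:=(-1)^{p|x_i|}x_iZ(y_i). \]

\begin{lemma} \label{lem_frob}
The element $\Gamma$ and the values of $Z$ are central, and $Z$ vanishes on commutators. For even $a,b$ and central $z$,
\begin{align}
\tau(aZ(b)z) &= (-1)^p\tau(bZ(a)z), \label{eqn_swap} \\
(-1)^{p|x_i|}x_iaZ(y_ib) &= ba\Gamma. \label{eqn_handle}
\end{align}
\end{lemma}

\begin{proof}
Put $\tau_a(x):=\tau(xa)$, so that \eqref{eqn_casimir} reads $(\tau_a\otimes\tau_b)(c)=\tau(ab)$. The functionals $\tau_a\otimes\tau_b$ separate tensors. As $\tau(ab)=\tau(ba)$ and $\tau_a,\tau_b$ have parity $p$, transposing the factors of $c$ multiplies it by $(-1)^p$. Moreover, for even $e$,
\begin{equation} \label{eqn_slide}
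ex_i\otimes y_i=x_i\otimes y_ie \quad\text{and}\quad x_ie\otimes y_i=x_i\otimes ey_i,
\end{equation}
since $\tau_a\otimes\tau_b$ sends both sides of the first equation to $\tau(aeb)$, and both sides of the second to $\tau(eab)$.

Inserting $a$ between the factors in \eqref{eqn_slide} gives $eZ(a)=Z(a)e$ and $Z(ea)=Z(ae)$. Rotating the trace gives $\tau(ax_iby_iz)=(-1)^{|x_i||y_i|}\tau(by_iax_iz)$, and transposing $c$ turns this into \eqref{eqn_swap}. Finally, by \eqref{eqn_slide},
\[ b\Gamma=(-1)^{p|x_i|}x_iZ(y_ib)=(-1)^{p|x_i|}x_iZ(by_i)=(-1)^{p|x_i|}x_ibZ(y_i)=\Gamma b. \]
Thus $\Gamma$ is central, and multiplying the first of these equalities on the right by $a$ gives \eqref{eqn_handle}.
\end{proof}

\section{Gaussian integrals} \label{sec_gauss}

In this section we prove the identities that take the place of the integration theorems. From now on $A$ is contractible. A \emph{Hodge decomposition} of $A$ is then an odd operator $s$ such that
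\[ ds+sd=\id,\qquad s^2=0,\qquad \langle sa,b\rangle=(-1)^{|a|}\langle a,sb\rangle. \]
The space $W:=V\otimes A$ carries the tensor product form, which is odd and symplectic. The operators $d$ and $s$ extend to $W$ and satisfy the same identities there. If $L:=sW$, then $W=L\oplus dL$ and both summands are isotropic. Hence the even symmetric form $\langle d-,-\rangle$, whose quadratic function is $\sigma(w):=\frac12\langle dw,w\rangle$, is nondegenerate on $L$.

We identify a symmetric tensor $\sum w_j\otimes w_j'$ with $\frac12\sum w_jw_j'\in S^2(W)$. Let $\Delta\in S^2(W)$ be the inverse of the symplectic form, and let $P\in S^2(L)$ be the inverse of $\langle d-,-\rangle$ on $L$. The algebra $S(W)$ acts on the polynomial functions $\cO:=S(W^*)$ by differential operators with constant coefficients, and $\Delta$ acts as the Batalin-Vilkovisky Laplacian. For $T$ in the completion $\widehat{S}(W)$ and $f\in\cO$ we put $\ev{T}{f}:=(Tf)(0)$. In this notation Wick's formula, which may be taken as the definition of the normalized Gaussian superintegral, reads
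\begin{equation} \label{eqn_wick}
\frac{\int_L f e^{-\sigma/h}}{\int_L e^{-\sigma/h}}=\ev{e^{hP}}{f}.
\end{equation}
Linear operators on $W$ act on $\widehat{S}(W)$ and on $\cO$ as derivations, and the pairing is invariant. In particular,
\begin{equation} \label{eqn_closed}
\ev{dT}{f}=0 \quad\text{whenever } df=0.
\end{equation}

\begin{lemma} \label{lem_gauss}
\
\begin{enumerate}
\item We have $dP=\Delta$.
\item Let $s'$ be a second Hodge decomposition, with corresponding $L'$ and $P'$, and set $\eta:=(s'-s)d$. Then the operators $e^{t\eta}$ preserve the inner product, the element $R:=\frac12 s(\eta P)$ lies in $S^2(L)$, and
\[ e^{hP'}-e^{hP}=dT+T\cdot h\Delta, \quad\text{where}\quad T:=\int_0^1e^{t\eta}\big(hRe^{hP}\big)\,\mathrm{d}t. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We must show that the map $w\mapsto(\id\otimes\innprod)(dP\otimes w)$ is the identity. For $w\in L$, the term $(d\otimes\id)P$ of $dP$ contributes nothing since $L$ is isotropic, and the term $(\id\otimes d)P$ contributes $w$ by the definition of $P$. The map commutes with $d$, because $dP$ and the form are closed. It is therefore the identity on $L\oplus dL=W$.

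(2) Since $dsd=d=ds'd$, we have $d\eta=\eta d=0$ and so $\eta^2=0$. The adjoint of $sd$ is $ds=\id-sd$, so $\eta$ is skew-adjoint. Hence the automorphism $e^{t\eta}=\id+t\eta$ of $W$ preserves $d$ and the form, and fixes $\Delta$. On $L$ we have $e^\eta=s'd$, so $e^\eta$ carries $L$ to $L'$ and $P$ to $P'$.

The element $\eta P$ lies in $L\cdot W$. As $s$ kills $L$ and maps $W$ into $L$, we get $R\in S^2(L)$. Furthermore $d(\eta P)=\eta\Delta=0$, and $ds+sd$ acts on $S^2(W)$ as multiplication by two, so $dR=\eta P$. As $R$ is odd, part (1) gives
\[ \eta\big(e^{hP}\big)=h(dR)e^{hP}=d\big(hRe^{hP}\big)+hRe^{hP}\cdot h\Delta. \]
Now apply $e^{t\eta}$ and integrate over $[0,1]$; in each degree the integrand is a polynomial in $t$.
\end{proof}

\section{The main construction} \label{sec_main}

In this section we evaluate words in $A$ to turn chains into functions on $W$, and then prove the theorem.

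\subsection{Trace functions}

A letter $\ell$ defines an $A$-valued linear function $X_\ell:=\ell\otimes\id$ on $W$, which we regard as an element of the algebra $A\otimes\cO$. For a word $u=\ell_1\cdots\ell_k$ we put $X_u:=X_{\ell_1}\cdots X_{\ell_k}$, the empty word giving $1$. Define a map of commutative algebras $F:C_\bullet(\Lambda_{\gamma,\nu}[V])\to\cO[h,h^{-1}]$ by
\begin{equation} \label{eqn_F}
F[\gamma^g(u_1)\cdots(u_m)]:=h^{2g+m-2}\,\tau\big(X_{u_1}Z(X_{u_2})\cdots Z(X_{u_m})\Gamma^g\big).
\end{equation}
This is well-defined: by Lemma \ref{lem_frob}, for even letters the right-hand side is unchanged when a word is rotated, and is multiplied by $(-1)^p$ when two adjacent words are exchanged.

\begin{prop} \label{prop_chain}
We have $dF=0$ and $F\delta=h\Delta F$.
\end{prop}

\begin{proof}
The functions \eqref{eqn_F} are built from the $X_\ell$, the product of $A$, the trace $\tau$ and the tensor $c$. All of these are closed, so $dF=0$.

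Let $\mathbf{x}$ be a product of vertices, with even letters. As $\Delta$ is of second order and each $X_\ell$ is linear, $\Delta F(\mathbf{x})$ is a sum over the unordered pairs of letters of $\mathbf{x}$. We compare it with $F(\delta\mathbf{x})$ one pair at a time. The inverse of the form on $W$ is the product of the inverses of the forms on $V$ and $A$, so
\[ \Delta(X_\ell\otimes X_{\ell'})=\omega(\ell,\ell')\,x_i\otimes y_i. \]
Thus the term of $\Delta F(\mathbf{x})$ belonging to $\ell,\ell'$ is $\omega(\ell,\ell')$ times the result of substituting $x_i,y_i$ for $X_\ell,X_{\ell'}$. The only signs come from moving $x_i$ and $y_i$ in from the left past $\tau$ and $Z$.

Arrange the vertices as in \eqref{eqn_rules}. The factors $\rho,\rho'$ contribute even central elements $z,z'$ to \eqref{eqn_F}. Omitting powers of $h$, the three substitutions are
\begin{align*}
\tau(X_\ell X_uX_{\ell'}X_vz) &\ \mapsto\ (-1)^p\tau(x_iX_uy_iX_vz)=\tau(X_uZ(X_v)z), \\
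\tau(X_\ell X_uZ(X_{\ell'}X_v)z) &\ \mapsto\ (-1)^{p|x_i|}\tau(x_iX_uZ(y_iX_v)z)=\tau(X_{uv}\Gamma z), \\
\tau(X_\ell X_uz)\,\tau(X_{\ell'}X_vz') &\ \mapsto\ (-1)^{p|x_i|}\tau(x_iX_uz)\,\tau(y_iX_vz')=\tau(X_{uv}zz'),
\end{align*}
by \eqref{eqn_swap}, \eqref{eqn_handle} and \eqref{eqn_casimir} respectively. These are the traces that $F$ assigns to the three vertices on the right of \eqref{eqn_rules}. Each rule raises the total exponent of $h$ by one, as required.

It remains to consider a pair $\ell,\ell'$ whose vertices contain no other letter, so that its term in $\delta\mathbf{x}$ is zero by definition. These vertices contribute a closed quadratic factor $f$ to $F(\mathbf{x})$, and $\Delta f=\ev{dP}{f}=0$ by \eqref{eqn_closed}. So the term in $\Delta F(\mathbf{x})$ is zero too.
\end{proof}

\subsection{The cocycle}

\begin{defi}
The cochain associated to $A$ and a Hodge decomposition $s$ is
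\[ Q_A(\mathbf{x}):=\frac{\int_L F(\mathbf{x})e^{-\sigma/h}}{\int_L e^{-\sigma/h}}=\ev{e^{hP}}{F(\mathbf{x})}. \]
\end{defi}

\begin{rem}
This is the cochain of \cite[Definition 5.5]{ham}, because $F$ is the composite denoted there by $\mathrm{MN}\Phi_A$. Indeed, $\mathrm{MN}$ supplies the power of $h$ in \eqref{eqn_F}. For $p=0$, the tensor \cite[(3.2)]{ham} defining $\Phi_A$, evaluated on words with even products $a_1,\ldots,a_m$, is
\begin{align*}
\tau(x_{i_m}\cdots x_{i_1})\,\tau(y_{i_1}a_1\cdots y_{i_m}a_m) &= \tau(x_{i_m}\cdots x_{i_2}a_1y_{i_2}a_2\cdots y_{i_m}a_m) \\
&= \tau(Z(a_1)\cdots Z(a_{m-1})a_m),
\end{align*}
and the operators \cite[(3.5), (3.6)]{ham} attached to $\nu$ and $\gamma$ are multiplication by $Z(1)$ and $\Gamma$. For $p=1$ the same calculation applies, up to the overall signs involved in Remark \ref{rem_signs} and in identifying $S(\Pi\mathfrak{h}[V])$ with an exterior algebra. The sign of $\sigma$ is immaterial, as it is reversed by replacing $(d,s)$ with $(-d,-s)$.
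\end{rem}

\begin{theorem}[{\cite[Theorem 5.6 and Proposition 5.8]{ham}}] \label{thm_main}
Let $A$ be a contractible differential graded Frobenius algebra with an inner product of either parity. Then $Q_A$ is a cocycle on $C_\bullet(\Lambda_{\gamma,\nu}[V])$ with values in $\gf[h]$, and any two Hodge decompositions give cohomologous cocycles. Both assertions hold in the relative and stable complexes as well. If $Z(1)=0$, all of this holds with $\Lambda_\gamma$ in place of $\Lambda_{\gamma,\nu}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_chain}, Lemma \ref{lem_gauss}(1) and \eqref{eqn_closed},
\[ Q_A(\delta\mathbf{x})=\ev{e^{hP}\cdot h\Delta}{F(\mathbf{x})}=\ev{d(e^{hP})}{F(\mathbf{x})}=0. \]
Let $Q_A'$ come from a second Hodge decomposition. Take $T$ from Lemma \ref{lem_gauss}(2) and put $H(\mathbf{x}):=\ev{T}{F(\mathbf{x})}$. In the same way,
\[ Q_A'(\mathbf{x})-Q_A(\mathbf{x})=\ev{dT+T\cdot h\Delta}{F(\mathbf{x})}=H(\delta\mathbf{x}). \]
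The components of $e^{hP}$ and $T$ of degree $k$ carry the factor $h^{k/2}$ and vanish for odd $k$. So $Q_A$ and $H$ send a chain of weight $j$ to a multiple of $h^j$, and take values in $\gf[h]$. This proves the first two assertions.

The function $F[(\ell\ell')]=h^{-1}\langle X_\ell,X_{\ell'}\rangle$ vanishes on each subspace $e^{t\eta}L=V\otimes e^{t\eta}sA$, because $e^{t\eta}sA$ is isotropic. The values $Q_A(\mathbf{x})$, $Q_A'(\mathbf{x})$ and $H(\mathbf{x})$ depend only on the restrictions of $F(\mathbf{x})$ to these subspaces, since $P,R\in S^2(L)$. Hence these three cochains vanish on the ideal generated by $\mathfrak{q}$. By the two equations above so do their coboundaries, and they are therefore relative by Section \ref{sec_relative}. They are compatible with the inclusions $V\subset V\oplus V'$, because $P$, $R$ and $\eta$ split as sums, so they pass to the stable complex. Finally, if $Z(1)=0$ then $F$ kills every vertex divisible by $\nu$, so all three cochains factor through $C_\bullet(\Lambda_\gamma[V])$.
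\end{proof}

\subsection{Algebras without a unit} \label{sec_nonunital}

If $A$ has no unit, the elements $Z(a)$, $Z(1):=x_iy_i$ and $\Gamma$ still make sense. Taking $u_1$ nonempty in \eqref{eqn_F}, the argument of $\tau$ is a product $a_1\cdots a_r$ with $r\geq2$, and we read its trace as $\langle a_1\cdots a_{r-1},a_r\rangle$. Theorem \ref{thm_main} remains true; only the symmetry of \eqref{eqn_F} and the three substitutions in Proposition \ref{prop_chain} need comment.

Let $A^+:=\gf1\oplus A\oplus\gf\epsilon$, where $\epsilon$ has parity $p$ and annihilates $A\oplus\gf\epsilon$, and the product of $a,b\in A$ is $ab+\langle a,b\rangle\epsilon$. This is a unital Frobenius algebra whose trace is the coefficient of $\epsilon$. Its inverse form is $c^+=c\pm1\otimes\epsilon\pm\epsilon\otimes1$, so passing to $A^+$ changes $Z$ and $\Gamma$ only by multiples of $\epsilon$. These are killed by the $A$-valued functions $X_\ell$. Hence $F$ may be computed in $A^+$, where Lemma \ref{lem_frob} applies. In the three substitutions we may then use $c^+$ instead of $c$, provided the vertices concerned contain a third letter. Indeed, as vertices have order at least two, each extra term multiplies $\epsilon$ by some $X_\ell$, by $\Gamma$ or by a value of $Z$, and so vanishes. The case of no third letter was treated without using the unit.

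\section{Pairing of classes} \label{sec_pairing}

In this section we evaluate $Q_A$ on the characteristic classes of \cite{hamqme}. We work with $\Lambda_{\gamma,\nu}$, or with $\Lambda_\gamma$ if $Z(1)=0$. The stable homology is a connected commutative cocommutative Hopf algebra, graded by weight. Its product is induced by direct sums of symplectic spaces, and its coproduct by that of the symmetric algebra. By \cite{mm} it is the free commutative algebra on its primitive elements.

Let $I$ be an even formal sum of vertices of order at least three which satisfies the Maurer-Cartan equation, or equivalently $\delta e^I=0$. The cycle $e^I$ has finitely many terms in each weight. The characteristic class $\ch(I)$ is the primitive component of its stable homology class.

\begin{theorem}[{\cite[Theorem 7.1]{ham}}]
Set $\bar{y}:=hF(I)$. Then, expanding $e^{\bar{y}/h}$ and integrating term by term,
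\[ Q_A[\ch(I)]=\ln\left[\frac{\int_L e^{(\bar{y}-\sigma)/h}}{\int_L e^{-\sigma/h}}\right]\in\gf[[h]]. \]
\end{theorem}

\begin{proof}
The class of $e^I$ is group-like, so its primitive component is its logarithm in the completed Hopf algebra. The tensor $P$ for $V\oplus V'$ is the sum of those for $V$ and $V'$, so $Q_A$ is multiplicative for the product of this Hopf algebra. Hence $Q_A[\ch(I)]=\ln Q_A(e^I)$, and $F(e^I)=e^{\bar{y}/h}$.
\end{proof}

\section{A computation} \label{sec_compute}

We finish by checking that the classes can be nonzero. Following \cite{dualfeyn}, let $\Xi$ be the algebra spanned by $1$ and an odd element $\xi$, with
\[ \xi^2=1,\qquad d\xi=1,\qquad \tau(\xi)=1,\qquad \tau(1)=0,\qquad s(1)=\xi. \]
Here $p=1$ and $c=1\otimes\xi-\xi\otimes1$. Thus $Z(1)=0$, and $Q_\Xi$ is a cocycle for $\Lambda_\gamma$.

\begin{prop}[{\cite[Proposition 8.1]{ham}}]
The class $Q_\Xi$ is nonzero on the primitive stable homology of weight $j$, that is in Euler characteristic $-j$, for every $j\geq1$.
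\end{prop}

\begin{proof}
Let $V=\Pi\gf$ with its standard form and odd coordinate $\ell$, and consider the chain $\mathbf{x}:=[(\ell^3)]\,[(\ell^{2j+1})]$ of weight $j$. Every term of $\delta\mathbf{x}$ contains a cyclic word of even length. Such a word is either $\nu$ or is equal to its own negative, so $\mathbf{x}$ is a cycle for $\Lambda_\gamma[V]$. Rotation of $V\oplus V$ through the angle $\pi$ acts trivially on $\mathfrak{q}$-coinvariants and negates each factor of $\mathbf{x}$. So both factors vanish in the stable complex, and $\mathbf{x}$ is primitive.

The space $L$ is an even line with a coordinate $w$ for which $X_\ell=\xi w$ and $\sigma=\pm\frac12w^2$. On it $F(\mathbf{x})=h^{-2}w^{2j+4}$, and \eqref{eqn_wick} gives
\[ Q_\Xi(\mathbf{x})=\pm(2j+3)!!\,h^j\neq0. \qedhere \]
\end{proof}

\begin{thebibliography}{99}
\bibitem{baran} S. Barannikov, \emph{Supersymmetry and cohomology of graph complexes}. Preprint HAL-00429963 (2009); arXiv:1803.11549.
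\bibitem{dualfeyn} J. Chuang, A. Lazarev, \emph{Dual Feynman transform for modular operads}. Commun. Number Theory Phys. 1 (2007); arXiv:0704.2561.
\bibitem{feynmod} J. Chuang, A. Lazarev, \emph{Feynman diagrams and minimal models for operadic algebras}. J. Lond. Math. Soc. (2) 81 (2010); arXiv:0802.3507.
\bibitem{costello} K. Costello, \emph{Renormalisation and the Batalin-Vilkovisky formalism}. arXiv:0706.1533.
\bibitem{dm} P. Deligne, J. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}. Quantum fields and strings: a course for mathematicians, Vol. 1, Amer. Math. Soc., 1999.
\bibitem{doubek} M. Doubek, \emph{The modular envelope of the cyclic operad Ass}. arXiv:1312.5501.
\bibitem{gghz} G. Ginot, O. Gwilliam, A. Hamilton, M. Zeinalian, \emph{Large $N$ phenomena and quantization of the Loday-Quillen-Tsygan theorem}. arXiv:2108.12109.
\bibitem{ghz} O. Gwilliam, A. Hamilton, M. Zeinalian, \emph{A homological approach to the Gaussian Unitary Ensemble}. arXiv:2206.04256.
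\bibitem{hamqme} A. Hamilton, \emph{Classes on compactifications of the moduli space of curves through solutions to the quantum master equation}. Lett. Math. Phys. 89 (2009), 115--130.
\bibitem{hamcompact} A. Hamilton, \emph{Noncommutative geometry and compactifications of the moduli space of curves}. J. Noncommut. Geom. 4 (2010), 157--188.
\bibitem{ham} A. Hamilton, \emph{Classes on the moduli space of Riemann surfaces through a noncommutative Batalin-Vilkovisky formalism}. arXiv:1104.4372.
\bibitem{bvform} A. Hamilton, A. Lazarev, \emph{Graph cohomology classes in the Batalin-Vilkovisky formalism}. J. Geom. Phys. 59 (2009); arXiv:math/0701825.
\bibitem{higman} D. G. Higman, \emph{On orders in separable algebras}. Canad. J. Math. 7 (1955), 509--515.
\bibitem{jpz} B. Jur\v{c}o, J. Pulmann, M. Zika, \emph{Homotopies in Batalin-Vilkovisky formalism}. arXiv:2606.30965.
\bibitem{kontfeyn} M. Kontsevich, \emph{Feynman diagrams and low-dimensional topology}. First European Congress of Mathematics, Vol. II, Progr. Math. 120, Birkh\"auser, 1994, 97--121.
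\bibitem{mm} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}. Ann. of Math. (2) 81 (1965), 211--264.
\bibitem{ms} G. Moore, G. Segal, \emph{D-branes and K-theory in 2D topological field theory}. arXiv:hep-th/0609042.
\end{thebibliography}

\end{document}
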